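# The half-sided modular inclusion theorem from a single scalar function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wiesbrock–Araki–Zsidó theorem on half-sided modular inclusions, for arbitrary normal semifinite faithful weights. All the commutation relations follow from one three-factor identity, whose proof uses only the spectral theorem, Schwarz reflection and Liouville's theorem. We do not need the bounded analytic continuation of $\Delta_N^{-it}\Delta_M^{it}$, any form of Borchers' theorem, or a Lax–Phillips model.

## 1. Introduction

Let $M\subset B(\mathcal H)$ be a von Neumann algebra in standard form with respect to a normal semifinite faithful weight $\varphi$. Write $x\mapsto x_\varphi$ for the GNS map on $\mathfrak N_\varphi=\{x\in M:\varphi(x^*x)<\infty\}$.

Let $N\subset M$ be a von Neumann subalgebra such that $\psi=\varphi|_N$ is semifinite and $\{y_\varphi:y\in\mathfrak N_\psi\}$ is dense in $\mathcal H$. Thus $N$ is in standard form with respect to $\psi$, with $y_\psi=y_\varphi$. Denote the modular data by $\Delta_M,J_M$ and $\Delta_N,J_N$.

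Let $\mathcal P$ be the group of affine maps $(s,t):x\mapsto e^{-2\pi t}x+s$ of the line. Define elements of its Lie algebra by
$$\exp tX_1=(0,t),\qquad \exp tX_2=(1-e^{-2\pi t},t),\qquad \exp tX_3=(t,0).$$
For a unitary representation $\pi$ of $\mathcal P$, let $d\pi$ be its derivative on the Gårding space.

**Theorem 1** ([AZ, Theorem 2.1]). *Suppose that $\Delta_M^{it}N\Delta_M^{-it}\subset N$ for $t\le0$. Then the operator*
$$\tfrac1{2\pi}(\log\Delta_N-\log\Delta_M),$$
*defined on the intersection of the two domains, is essentially selfadjoint, and its closure $P$ is positive. Put $U(s)=e^{isP}$ and $\gamma_s=\operatorname{Ad}U(s)$. Then, for $s,t\in\mathbb R$:*

1. $\Delta_M^{-it}U(s)\Delta_M^{it}=\Delta_N^{-it}U(s)\Delta_N^{it}=U(e^{2\pi t}s)$.
2. $J_MU(s)J_M=J_NU(s)J_N=U(-s)$.
3. $U(1-e^{2\pi t})=\Delta_N^{-it}\Delta_M^{it}$ *and* $\Delta_N^{it}=U(1)\Delta_M^{it}U(1)^*$.
4. $U(2)=J_NJ_M$ *and* $J_N=U(1)J_MU(1)^*$.
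5. $N=\gamma_1(M)$.
6. $\gamma_s(M)\subset M$ *for* $s\ge0$.
7. *$(\gamma_s)_{s\ge0}$ is a pointwise strongly continuous semigroup of $*$-endomorphisms of $M$, and $\gamma_2$ is the canonical endomorphism $\gamma=\operatorname{Ad}(J_NJ_M)$. Hence $\gamma_{2n}(M)=\gamma^n(M)$ and $\gamma_{2n+1}(M)=\gamma^n(N)$ for $n\ge0$.*
8. *For $x\in M$ and $s\ge0$, we have $x\in\mathfrak N_\varphi$ if and only if $\gamma_s(x)\in\mathfrak N_\varphi$, and then $\gamma_s(x)_\varphi=U(s)x_\varphi$.*
9. $\varphi\circ\gamma_s=\varphi$ *for* $s\ge0$.
10. *The group generated by all $\Delta_M^{it}$ and $\Delta_N^{it}$ is the image of a strongly continuous unitary representation $\pi$ of $\mathcal P$. It satisfies the following relations, and is uniquely determined by any two of them:*
$$\overline{d\pi(X_1)}=i\log\Delta_M,\qquad \overline{d\pi(X_2)}=i\log\Delta_N,\qquad \overline{d\pi(X_3)}=iP.$$

### Previous proofs

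Wiesbrock [Wi] stated the theorem for a common cyclic and separating vector, as a converse to Borchers' theorem [Bo]. His proof had a gap. Two routes to the theorem are known.

*The analytic route.* Araki and Zsidó [AZ] gave a complete proof and extended the theorem to weights. They first continue $\Delta_N^{-it}\Delta_M^{it}$ to a bounded operator-valued function on a strip (their Theorems 2.3 and 2.12). After a change of variable they apply a generalized Borchers structure theorem (their Theorem 2.13).

Florig [Fl] found a short proof of Borchers' theorem by reflection and Liouville's theorem. Arguments for the vector case of Theorem 1 appear in [Fl, §3] and [BY]. Longo [L1] developed the analytic route for standard subspaces, using Florig's argument.

*The model route.* Recently Longo [L2] gave a different proof for standard subspaces, and hence for the vector case. He applies the real Lax–Phillips theorem to the modular group and lifts real intertwiners to complex unitaries. He then constructs a scalar model, proves that it is outgoing of multiplicity one, and computes in that model. This also classifies the inclusions of standard subspaces. Weights are not treated there.

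### What is new

The contribution is a simpler proof of the whole of Theorem 1. There are three simplifications.

- **The continuation theorem is unnecessary.** The analytic route rests on the interpolation bound $\|\Delta_N^{-\theta}\Delta_M^{\theta}\|\le1$ for $0\le\theta\le\frac12$. Liouville's theorem needs only a bound that may depend on the test vectors. We place a power of $\Delta_M$ between two powers of $\Delta_N$, and test on vectors of bounded spectral support for $\log\Delta_N$. Each factor then acts on a vector in its domain, and the spectral theorem gives the bound (Lemma 2).
- **One identity replaces the structure theorem and the model.** It gives two formulas for $U(s)$, one for $s\ne0$ and one for $s\ne1$. Continuity, the group law and (1)–(4) follow in a few lines.
- **Weights cost one two-sided limit.** Letting $U(s)$ act on the graph of the GNS map gives (5)–(9) together. The Pedersen–Takesaki comparison of weights used in [AZ] is not needed.

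The reflection argument is Florig's idea, and the fractional linear substitution below corresponds to the change of variable in [AZ, §7]. The use of real subspaces goes back to [RvD]. Viewing modular data as a representation of $\mathbb R^\times$ is standard; see [NO].

Sections 2–4 use no operator algebra theory. Section 5 uses two textbook facts about a single weight, which are stated there. Inner products are linear in the second variable, and no separability is assumed.

## 2. Standard subspaces

A *standard subspace* $L\subset\mathcal H$ is a closed real subspace with $L\cap iL=\{0\}$ and $L+iL$ dense. Equivalently, $L$ is the fixed space of a closed, densely defined antilinear involution $S_L$, whose domain is then $L+iL$.

The polar decomposition $S_L=J_L\Delta_L^{1/2}$ satisfies $J_L^2=1$ and $J_L\Delta_LJ_L=\Delta_L^{-1}$. So $\Delta_L^{it}$ commutes with $J_L$ and with $S_L$, and
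$$D_L(e^{2\pi t})=\Delta_L^{-it},\qquad D_L(-e^{2\pi t})=J_L\Delta_L^{-it}$$
defines a strongly continuous representation of the multiplicative group $\mathbb R^\times$. For $\lambda>0$, the operator $D_L(\lambda)$ is unitary and maps $L$ onto $L$. For $\lambda<0$, it is antiunitary and maps $L$ onto $J_LL$.

On $L$ we have $\Delta_L^{1/2}=J_L$. Hence $\langle J_L\eta,\xi\rangle=\langle\eta,J_L\xi\rangle=\langle\xi,J_L\eta\rangle$ for $\xi,\eta\in L$. That is,
$$\text{inner products between $L$ and $J_LL$ are real.}\tag{2.1}$$

Let $\Pi=\{w\in\mathbb C:\operatorname{Im}w\ge0,\ w\ne0\}$. Using the branch $0\le\arg w\le\pi$, put
$$E_L(w)=\Delta_L^{(\log w)/(2\pi i)},\qquad w\in\Pi .$$
For $r>0$ we have $|r^{(\log w)/(2\pi i)}|^2=r^{(\arg w)/\pi}\le1+r$. Let $\zeta\in\operatorname{Dom}S_L$. By the spectral theorem and dominated convergence, $w\mapsto E_L(w)\zeta$ is continuous on $\Pi$ and holomorphic in the interior, and
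$$\|E_L(w)\zeta\|^2\le\|\zeta\|^2+\|S_L\zeta\|^2.\tag{2.2}$$
Since $E_L(-\lambda)=D_L(\lambda)\Delta_L^{1/2}$ for $\lambda>0$, the boundary values satisfy
$$E_L(w)\zeta=D_L(w)\zeta\qquad\text{if $w>0$, or if $w<0$ and $\zeta\in L$.}\tag{2.3}$$

## 3. The three-factor identity

In this section and the next, $K\subset H$ are standard subspaces with $\Delta_H^{it}K\subset K$ for $t\le0$. Equivalently,
$$D_H(\lambda)K\subset K\qquad(\lambda\ge1).\tag{3.1}$$

**Lemma 2.** *The unitary operator*
$$T(z)=D_K\Big(\frac z{1-z}\Big)^{-1}\,D_H\Big(\frac1{1-z}\Big)\,D_K(z),\qquad z\in\mathbb R\setminus\{0,1\},$$
*does not depend on $z$.*

To see where the formula comes from, think of $D_H(\lambda)$ and $D_K(\lambda)$ as the dilations of the line by $\lambda$ about $0$ and about $1$. The corresponding product of affine maps is $x\mapsto x+1$.

*Proof.* Write $a=z/(1-z)$ and $b=1/(1-z)$. Since $a=bz$, an even number of the three factors are antiunitary. So $T(z)$ is indeed unitary.

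Let $\mathcal H_n$ be the spectral subspace of $\Delta_K$ for $[1/n,n]$. The union of the $\mathcal H_n$ is dense. Each $\mathcal H_n$ is invariant under $J_K$ and under all powers of $\Delta_K$. It is therefore invariant under $S_K$, and so it is the complex span of $K\cap\mathcal H_n$.

Since $S_K\subset S_H$, every $\zeta\in\mathcal H_n$ satisfies $\|S_H\zeta\|^2=\|S_K\zeta\|^2\le n\|\zeta\|^2$. Thus (2.2) gives
$$\|E_L(w)\zeta\|\le\sqrt{1+n}\,\|\zeta\|\qquad(L=H,K;\ \ w\in\Pi;\ \ \zeta\in\mathcal H_n).\tag{3.2}$$

Fix $\xi,\eta\in K\cap\mathcal H_n$. For $z\in\Pi\setminus\{1\}$, both $a$ and $b$ lie in $\Pi$, and $E_K(z)\xi\in\mathcal H_n$. So we may define
$$f(z)=\big\langle J_KE_K(a)\eta,\ E_H(b)E_K(z)\xi\big\rangle .$$
The form $\langle J_K\,\cdot\,,\,\cdot\,\rangle$ is complex bilinear. On $\mathcal H_n$, the three operator functions are uniformly bounded by (3.2), strongly continuous, and strongly holomorphic in the interior. Hence $f$ is bounded and continuous on $\Pi\setminus\{1\}$, and holomorphic in the interior.

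Now let $z$ be real. If $b<0$, then $z>1$, and so $D_K(z)\xi\in K\subset H$. Therefore (2.3) applies to all three factors, and
$$f(z)=\langle\eta_1,D_H(b)\xi_1\rangle,\qquad\text{where }\ \eta_1=D_K(a)J_K\eta,\quad \xi_1=D_K(z)\xi .$$
This number is real by (2.1), in each of the three possible cases.

- If $0<z<1$, then $a>0$ and $b>1$. Here $\eta_1\in J_KK$, and $D_H(b)\xi_1\in K$ by (3.1).
- If $z>1$, then $a<0$ and $b<0$. Here $\eta_1\in K\subset H$, and $D_H(b)\xi_1\in J_HH$.
- If $z<0$, then $a<0$ and $0<b<1$. Here $f(z)=\langle D_H(1/b)\eta_1,\xi_1\rangle$, with $\xi_1\in J_KK$, and $D_H(1/b)\eta_1\in K$ by (3.1).

By Schwarz reflection, $f$ extends to a bounded holomorphic function on $\mathbb C\setminus\{0,1\}$. The two singularities are removable, so $f$ is constant by Liouville's theorem.

Unitaries and antiunitaries both preserve an inner product whose value is real. Applying $D_K(a)^{-1}$ to both entries therefore gives
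$$f(z)=\langle J_K\eta,T(z)\xi\rangle\qquad(z\in\mathbb R\setminus\{0,1\}).$$
The spaces $K\cap\mathcal H_n$ increase with $n$, and their union has dense complex span. Hence $T(z)$ is constant. ∎

## 4. The translation group

**Proposition 3.** *There is a strongly continuous unitary group $U(s)=e^{isP}$ such that, for $\lambda\in\mathbb R^\times$, $s\in\mathbb R$ and $L=H,K$,*
$$U(1-\lambda)=D_K(\lambda)D_H(\lambda)^{-1},\tag{4.1}$$
$$D_L(\lambda)U(s)D_L(\lambda)^{-1}=U(\lambda s),\tag{4.2}$$
$$D_K(\lambda)=U(1)D_H(\lambda)U(1)^*.\tag{4.3}$$
*The selfadjoint generator $P$ is positive. It is the closure of $\frac1{2\pi}(\log\Delta_K-\log\Delta_H)$, defined on the intersection of the two domains.*

*Proof.* **The group.** Let $T$ be the unitary of Lemma 2. That lemma says exactly that the two formulas
$$U(s)=D_K(s)\,T\,D_K(s)^{-1}\quad(s\ne0),\qquad\quad U(s)=D_K(1-s)D_H(1-s)^{-1}\quad(s\ne1)$$
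agree where both apply. Together they define a strongly continuous unitary-valued function on $\mathbb R$, with $U(0)=1$. The second formula is (4.1), and the first gives (4.2) for $L=K$. Hence, for $\lambda,\mu\ne0$,
$$U(1-\lambda\mu)=D_K(\lambda)\,U(1-\mu)\,D_H(\lambda)^{-1}=U(\lambda-\lambda\mu)\,U(1-\lambda).$$
This is $U(r+s)=U(r)U(s)$ whenever $s\ne1$ and $r+s\ne1$. By continuity it holds for all $r,s$.

Now $D_H(\lambda)=U(\lambda-1)D_K(\lambda)$, which gives (4.2) for $L=H$. Finally,
$$U(1)D_H(\lambda)U(-1)=U(1-\lambda)D_H(\lambda)=D_K(\lambda),$$
which is (4.3).

**Positivity.** Let $\zeta\in\mathcal H_n$, and put $g(w)=E_H(w)E_K(w)^{-1}\zeta$. The operator $E_K(w)^{-1}$ preserves $\mathcal H_n$ and has norm at most $\sqrt n$ there. So, by (3.2), $g$ is bounded and continuous on $\Pi$, and holomorphic in the interior. For $w>0$, (4.1) gives $g(w)=U(w-1)\zeta$.

Let $q$ be the spectral projection of $P$ for an interval $[-R,-\varepsilon]$, where $0<\varepsilon<R$. The function $qg(w)$ agrees with the entire function $e^{i(w-1)P}q\zeta$ for $w>0$. By reflection and the identity theorem, they agree on $\Pi$. Thus
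$$\|g(1+iy)\|\ge\|e^{-yP}q\zeta\|\ge e^{\varepsilon y}\|q\zeta\|\qquad(y>0).$$
Since $g$ is bounded, $q\zeta=0$. Such vectors $\zeta$ are dense, so $q=0$. Hence $P\ge0$.

**The generator.** Put $A=\log\Delta_H$ and $B=\log\Delta_K$. We use the following product rule. Let $V(t)$ and $W(t)$ be strongly continuous unitary functions with $V(0)=W(0)=1$. If $V(t)\zeta$ and $W(t)\zeta$ are differentiable at $0$, then so is $V(t)W(t)\zeta$, and the derivatives add. This follows from $VW\zeta-\zeta=V(W\zeta-\zeta)+(V\zeta-\zeta)$.

Apply the rule to these two forms of (4.1):
$$U(1-e^{-2\pi t})=e^{itB}e^{-itA},\qquad e^{itB}=U(1-e^{-2\pi t})\,e^{itA}.$$
By Stone's theorem, the first gives $B-A\subset2\pi P$, and the second gives $\operatorname{Dom}A\cap\operatorname{Dom}P\subset\operatorname{Dom}B$. It remains to show that $\operatorname{Dom}A\cap\operatorname{Dom}P$ is a core for $P$.

Let $\zeta\in\operatorname{Dom}P$. By (4.2), $e^{itA}\zeta\in\operatorname{Dom}P$ and $Pe^{itA}\zeta=e^{2\pi t}e^{itA}P\zeta$. So $t\mapsto e^{itA}\zeta$ is continuous in the graph norm of $P$. The averages
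$$\frac1\varepsilon\int_0^\varepsilon e^{itA}\zeta\,dt$$
therefore lie in $\operatorname{Dom}P$ and converge to $\zeta$ in that norm as $\varepsilon\to0$. Being averages of the group $e^{itA}$ over an interval, they also lie in $\operatorname{Dom}A$. ∎

By (4.3), $S_K=U(1)S_HU(1)^*$, so $K=U(1)H$. By (4.2), $U(s)H=D_H(s)K\subset H$ for $s>0$. This completes the standard subspace version of the theorem.

## 5. Proof of Theorem 1

Put $\mathfrak A_\varphi=\mathfrak N_\varphi\cap\mathfrak N_\varphi^*$, and let
$$G_M=\{(x,x_\varphi):x\in\mathfrak N_\varphi\}\subset B(\mathcal H)\times\mathcal H$$
be the graph of the GNS map. Define $\mathfrak A_\psi$ and $G_N$ in the same way. A unitary or antiunitary $V$ acts on pairs by $V\cdot(x,\xi)=(VxV^{-1},V\xi)$.

We use two facts from the Tomita–Takesaki theory of a single weight [Ta, Theorems VI.1.19, VII.2.5 and VII.2.6]; see also [Co]. They hold equally for $(N,\psi)$.

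**(W1)** The map $y_\varphi\mapsto(y^*)_\varphi$, for $y\in\mathfrak A_\varphi$, is densely defined and closable. Its closure is the antilinear involution $S_\varphi=J_M\Delta_M^{1/2}$. For all $t$, the map $\operatorname{Ad}\Delta_M^{it}$ is an automorphism of $M$, and $\Delta_M^{it}\cdot G_M=G_M$.

**(W2)** A pair $(x,\xi)\in B(\mathcal H)\times\mathcal H$ lies in $G_M$ if and only if $xJ_My_\varphi=J_MyJ_M\xi$ for all $y\in\mathfrak A_\varphi$.

In the language of [Ta], the vectors $J_My_\varphi$ form the right Hilbert algebra, and $J_MyJ_M$ are their right multiplication operators. So (W2) is the classical statement that the left bounded vectors are exactly the $x_\varphi$ with $x\in\mathfrak N_\varphi$, and that left multiplication by $x_\varphi$ is $x$. (A variant is reproved in [AZ, Lemma 2.6].)

**The generator and (1)–(4).** Let $H$ and $K$ be the fixed spaces of $S_\varphi$ and $S_\psi$. They are standard subspaces whose modular data are those of $M$ and $N$. Since $S_\psi\subset S_\varphi$, we have $K\subset H$.

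Let $t\le0$. By the hypothesis and (W1), $\operatorname{Ad}\Delta_M^{it}$ maps $\mathfrak A_\psi=N\cap\mathfrak A_\varphi$ into itself. Hence $\Delta_M^{it}\oplus\Delta_M^{it}$ maps the set $\{(y_\varphi,(y^*)_\varphi):y\in\mathfrak A_\psi\}$ into itself. The same then holds for its closure, the graph of $S_\psi$. Thus $\Delta_M^{it}K\subset K$.

Proposition 3 now gives the assertions about $P$. Formulas (4.1)–(4.3) give (1) and (3) for $\lambda>0$, and they give (2) and (4) for $\lambda=-1$.

**Statements (5)–(9).** By (W2), $G_M$ and $G_N$ are closed in the product of the strong operator topology and the norm topology. Also by (W2),
$$J_M\cdot G_M=\{(x,\xi):xy_\varphi=y\xi\ \text{ for all }y\in\mathfrak A_\varphi\},$$
and likewise for $N$. Since $\mathfrak A_\psi\subset\mathfrak A_\varphi$, we obtain the second of the inclusions
$$G_N\subset G_M,\qquad J_M\cdot G_M\subset J_N\cdot G_N .$$
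Combining these inclusions with (W1) and (4.1) gives
$$\begin{aligned}
U(s)^{-1}\cdot G_N&=D_H(1-s)\,D_K(1-s)^{-1}\cdot G_N\subset G_M&&(s<1),\\
U(s)\cdot G_M&=D_K(s-1)\,J_NJ_M\,D_H(s-1)^{-1}\cdot G_M\subset G_N&&(s>1).
\end{aligned}$$
Let $s\to1$ from each side. Since both graphs are closed, $U(1)\cdot G_M=G_N$. By (4.2) and (W1), it follows that
$$U(s)\cdot G_M=D_H(s)\cdot G_N\subset G_M\qquad(s>0).\tag{5.1}$$

The case $s=0$ of (6), (8) and (9) is trivial, so fix $s>0$. Put $\sigma=\operatorname{Ad}D_H(s)$, which maps $M$ onto $M$ and $\mathfrak N_\varphi$ onto $\mathfrak N_\varphi$. The first components in (5.1) give $\gamma_s(\mathfrak N_\varphi)=\sigma(\mathfrak N_\psi)$. Both weights are semifinite, so taking weak closures gives $\gamma_s(M)=\sigma(N)\subset M$. This proves (6), and for $s=1$ it proves (5). Statement (7) follows from (4)–(6) and the strong continuity of $U$.

Moreover,
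$$\gamma_s(\mathfrak N_\varphi)=\sigma(N\cap\mathfrak N_\varphi)=\gamma_s(M)\cap\mathfrak N_\varphi .$$
Since $\gamma_s$ is injective, this is the equivalence in (8). The formula in (8) is the inclusion in (5.1).

By (8), the numbers $\varphi(\gamma_s(x^*x))$ and $\varphi(x^*x)$ both equal $\|x_\varphi\|^2$ if $x\in\mathfrak N_\varphi$, and both are infinite for every other $x\in M$. This proves (9).

**Statement (10).** By (1), $\pi(s,t)=U(s)\Delta_M^{it}$ is a strongly continuous unitary representation of $\mathcal P$. By (3),
$$\pi(\exp tX_1)=\Delta_M^{it},\qquad \pi(\exp tX_2)=\Delta_N^{it},\qquad \pi(\exp tX_3)=e^{itP}.\tag{5.2}$$
A dense subspace that is invariant under a one-parameter unitary group, and lies in the domain of its generator, is a core for that generator [RS, Theorem VIII.10]. This applies to the Gårding space of any strongly continuous unitary representation of $\mathcal P$. So each relation in (10) is equivalent to the corresponding relation in (5.2).

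Any two of the three one-parameter subgroups generate $\mathcal P$. This gives both the description of the image and the uniqueness. ∎

## References

[AZ] H. Araki and L. Zsidó, *Extension of the structure theorem of Borchers and its application to half-sided modular inclusions*, Rev. Math. Phys. **17** (2005), 491–543; arXiv:math/0412061.

[Bo] H.-J. Borchers, *The CPT-theorem in two-dimensional theories of local observables*, Commun. Math. Phys. **143** (1992), 315–332.

[BY] H.-J. Borchers and J. Yngvason, *Modular groups of quantum fields in thermal states*, J. Math. Phys. **40** (1999), 601–624.

[Co] F. Combes, *Poids associé à une algèbre hilbertienne à gauche*, Compositio Math. **23** (1971), 49–77.

[Fl] M. Florig, *On Borchers' theorem*, Lett. Math. Phys. **46** (1998), 289–293.

[L1] R. Longo, *Real Hilbert subspaces, modular theory, SL(2,ℝ) and CFT*, in: Von Neumann Algebras in Sibiu, Theta, Bucharest, 2008, 33–91.

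[L2] R. Longo, *Half-sided modular inclusions revisited*, arXiv:2612.15727 (2026).

[NO] K.-H. Neeb and G. Ólafsson, *Antiunitary representations and modular theory*, Banach Center Publ. **113** (2017); arXiv:1704.01336.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, revised edition, Academic Press, 1980.

[RvD] M. A. Rieffel and A. Van Daele, *A bounded operator approach to Tomita–Takesaki theory*, Pacific J. Math. **69** (1977), 187–221.

[Ta] M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.

[Wi] H.-W. Wiesbrock, *Half-sided modular inclusions of von-Neumann-algebras*, Commun. Math. Phys. **157** (1993), 83–92.
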